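\documentclass{amsbook}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Cof}{\mathit{Cof}}
\newcommand{\ho}{\mathbf{ho}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\we}{\xrightarrow{\sim}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ob}{Ob}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\frontmatter
\title{Homotopy Colimits without Transfinite Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove R\u{a}dulescu-Banu's conjecture that a precofibration category has a strong left Heller derivator as soon as its cofibrations and trivial cofibrations are stable under small sums. No axiom on infinite compositions is needed, and no functorial factorization. Under the same hypothesis the weak equivalences are saturated, diagram categories inherit the pointwise structure, and localization commutes with forming diagram categories. The results hold for $\infty$-categories, and for sums bounded by any uncountable regular cardinal. Examples show that neither half of the hypothesis can be omitted.
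\end{abstract}

\maketitle
\tableofcontents

\chapter*{Preface}

Cofibration categories are a tool for building homotopy colimits out of a few ordinary colimits. This text determines a smaller list of ordinary colimits that is enough for the purpose: pushouts of cofibrations, and sums.

We begin with notation. Let $\M$ be a category with a class $\W$ of weak equivalences. We write $L\M$ for its $\infty$-categorical localization and $\ho\M$ for the homotopy category of $L\M$. Diagram categories $\M^\D$ carry the pointwise weak equivalences. One calls $\M$ \emph{strongly left Heller derivable} if $\D\mapsto\ho(\M^\D)$ satisfies the five axioms recalled in Section~\ref{sec:der}. The central two say that homotopy left Kan extensions exist and can be computed pointwise.

\bigskip

The subject starts with Ken Brown \cite{Br}. In the form given to them by Andrei R\u{a}dulescu-Banu \cite{RB}, his axioms are labelled CF1--CF4 and define a \emph{precofibration category}. They involve only finite colimits, and Denis-Charles Cisinski \cite{Ci10} showed that they yield homotopy colimits over finite direct categories.

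To reach all small categories, the theory begun by Don Anderson \cite{An} adds two axioms. Axiom CF5 asks that cofibrations and trivial cofibrations be stable under small sums. Axiom CF6 asks that they be stable under countable composition. The main theorem of \cite{RB}, attributed there to Cisinski, is that CF1--CF6 imply strong left Heller derivability \cite[Thm.~10.3.2]{RB}; see also \cite[Cor.~6.21]{Ci10}. Under the same axioms, Tobias Lenz \cite{Le} identified the resulting derivator with that of Karol Szumi\l{}o's quasicategory of frames \cite{Sz}.

Axiom CF6 is used in \cite{RB} to prove that $\W$ is saturated, to form colimits of Reedy cofibrant diagrams, and to factor maps in $\M^\D$. Nevertheless, that text ends with two conjectures \cite[Sec.~10.4]{RB}. The weak one is that CF6 can be replaced by an axiom CF6$'$ on infinite zig-zags. The strong one is that CF1--CF5 alone imply strong left Heller derivability.

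\bigskip

The closest result we know is in Cisinski's book, where $\M$ may itself be an $\infty$-category. He shows that CF1--CF5 make $L\M$ cocomplete \cite[Sec.~7.7]{Ci19}. He then proves that $L(\M^\D)\simeq\Fun(\D,L\M)$ when $\M$ is in addition \emph{hereditary}, meaning that the diagram categories $\M^\D$ satisfy the axioms with their pointwise structure \cite[Thm.~7.9.8]{Ci19}. This holds when factorizations are functorial, and for ordinary categories satisfying CF6. The difficulty left over is that of factoring a map of diagrams in the absence of both.

Our purpose is to remove that difficulty. We show that CF1--CF5 always imply heredity, and we deduce the strong conjecture.

\bigskip

Several of the ideas are borrowed. The proof of saturation combines Eilenberg's swindle with the geometric description of the Whitehead group due to Eckmann \cite{Ec} and Siebenmann \cite{Si}. The factorization is a relative of Quillen's small object argument. For a group acting on a point its stages are Milnor's iterated joins \cite{Mi56}, and we assemble them with Milnor's telescope \cite{Mi62}. We rely throughout on Cisinski's general results about $L\M$.

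\subsection*{Comparing with the earlier results}

Let $\M$ be a category, or an $\infty$-category, satisfying CF1--CF5.
\begin{enumerate}
\item The class $\W$ is saturated (Thm.~\ref{thm:sat}). In \cite[Lemma~7.2.2]{RB} this is derived from CF6.
\item For every small category $\D$, the pointwise structure on $\M^\D$ satisfies CF1--CF5 (Thm.~\ref{thm:fact}). This removes CF6 from \cite[Thm.~9.5.5]{RB}.
\item The functor $L(\M^\D)\to\Fun(\D,L\M)$ is an equivalence (Thm.~\ref{thm:rect}). This removes heredity from the hypotheses of Cisinski's theorem.
\item Homotopy colimits exist as derived functors of colimits (Thm.~\ref{thm:hocolim}), and $\M$ is strongly left Heller derivable (Thm.~\ref{thm:main}).
\item If CF5 is assumed only for families of size less than an uncountable regular cardinal $\kappa$, all of this remains true for $\kappa$-small indexing categories.
\item Derivability can fail if sums preserve only the cofibrations, and also if they preserve only the weak equivalences (Thm.~\ref{thm:sharp}).
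\end{enumerate}

\subsection*{Outline of the text}

Chap.~\ref{ch:ax} lists the axioms and the facts about localization that we quote. Chap.~\ref{ch:sat} proves saturation and applies it to telescopes. In Chap.~\ref{ch:diag} we factor maps of diagrams and construct homotopy colimits. Chap.~\ref{ch:der} translates the results into the language of derivators and gives the examples.

\mainmatter

\chapter{Precofibration categories with sums}\label{ch:ax}

This chapter fixes the setting. We work with two universes. The word \emph{small} refers to the first, and localizations are formed in the second. The letter $\kappa$ denotes an uncountable regular cardinal. It is either small or the cardinality of the first universe, in which case $\kappa$-small means small. A category is $\kappa$-small if it has fewer than $\kappa$ maps.

Indexing categories are always ordinary categories. The category $\M$ may be an $\infty$-category. In that case classes of maps are closed under homotopy, an isomorphism is an invertible map, and universal properties refer to mapping spaces. The proofs read the same way in both cases.

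\section{The axioms}

Consider a triple $(\M,\W,\Cof)$ of a category, a class of weak equivalences and a class of cofibrations. A map in both classes is a \emph{trivial cofibration}. An object $A$ is \emph{cofibrant} if $0\to A$ is a cofibration. We write $A\cof B$ for a cofibration with cofibrant domain.

\begin{description}
\item[CF1] There is a cofibrant initial object $0$. Cofibrations compose. Isomorphisms are weak equivalences, and those with cofibrant domain are cofibrations.
\item[CF2] $\W$ has the two out of three property.
\item[CF3] The pushout of $i\colon A\cof B$ along a map from $A$ to a cofibrant object exists. It is a cofibration, and is trivial if $i$ is.
\item[CF4] A map with cofibrant domain is a cofibration followed by a weak equivalence.
\item[CF5$_\kappa$] For a $\kappa$-small family $f_k\colon A_k\cof B_k$:
\begin{enumerate}
\item $\bigsqcup A_k$ and $\bigsqcup B_k$ exist and are cofibrant, and $\bigsqcup f_k$ is a cofibration;
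\item $\bigsqcup f_k$ is trivial if every $f_k$ is.
\end{enumerate}
\end{description}

\begin{defn}
A \emph{precofibration category} is a triple satisfying CF1--CF4. It is \emph{$\kappa$-summable} if it also satisfies CF5$_\kappa$.
\end{defn}

Axiom CF5 is CF5$_\kappa$ for all small families. Axiom CF6, which we never assume, says that a sequence $A_0\cof A_1\cof\cdots$ has a colimit and that $A_0\to\colim A_n$ is a cofibration, trivial if all maps in the sequence are. The dual axioms are F1--F6, and F1--F4 define \emph{prefibration categories}. We write $\M_{cof}$ for the full subcategory of cofibrant objects.

\begin{lem}[Brown]\label{lem:brown}
In a precofibration category, a weak equivalence between cofibrant objects has the form $rj$, where $j$ is a trivial cofibration and $rs=1$ for a trivial cofibration $s$. In a $\kappa$-summable one, weak equivalences between cofibrant objects are therefore stable under $\kappa$-small sums.
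\end{lem}

\begin{proof}
Given $w\colon A\we B$, factor $(w,1)\colon A\sqcup B\to B$ as a cofibration $(j,s)$ followed by a weak equivalence $r$. For the second claim, apply CF5$_\kappa$ to the maps $j$ and $s$, and use CF2.
\end{proof}

\section{Over and under categories}

For a map $A\to Y$, let $\M(A,Y)$ be the category of its factorizations $A\to B\to Y$. It has the initial object $A$ and the terminal object $Y$. We call a map in $\M(A,Y)$ a weak equivalence or a cofibration if it is one in $\M$. Sums in $\M(A,Y)$, and in the category of objects under $A$, are written $\vee$.

\begin{lem}\label{lem:slice}
If $\M$ is $\kappa$-summable and $A$ is cofibrant, then $\M(A,Y)$ and the category of objects under $A$ are $\kappa$-summable.
\end{lem}

\begin{proof}
Pushouts and factorizations are formed in $\M$, which gives CF1--CF4. The cofibrant objects are the maps $A\cof B$. For a $\kappa$-small family of these, $A\to\bigvee B_k$ is the pushout of $\bigsqcup A\cof\bigsqcup B_k$ along the fold map $\bigsqcup A\to A$. It follows that $\bigvee B_k\to\bigvee B'_k$ is a pushout of $\bigsqcup B_k\to\bigsqcup B'_k$ for any cofibrations $B_k\cof B'_k$ under $A$. Now CF5$_\kappa$ follows from CF3 and CF5$_\kappa$ in $\M$.
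\end{proof}

This description of sums under $A$ does not use CF4.

\section{The localization}

Let $\gamma\colon\M\to L\M$ be the localization at $\W$. If $\M$ is an ordinary category, the homotopy category $\ho\M$ of $L\M$ is the usual category $\M[\W^{-1}]$. The \emph{saturation} $\overline\W$ is the class of maps inverted by $\gamma$.

After adding all isomorphisms to $\Cof$, which does not affect the maps $A\cof B$, a precofibration category is an $\infty$-category with weak equivalences and cofibrations in the sense of \cite{Ci19}. The following are \cite[7.5.18, 7.5.6, 7.7.1 and 7.1.14]{Ci19}, in dual form.

\begin{thm}[Cisinski]\label{thm:cis}
Let $\M$ be a precofibration category.
\begin{enumerate}
\item $L(\M_{cof})\to L\M$ is an equivalence.
\item $L\M$ has finite colimits, and $\gamma$ preserves the initial object and the pushouts of CF3.
\item $L(\M^I)\to(L\M)^I$ is an equivalence for every small set $I$.
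\item An adjunction between categories with weak equivalences, in which both functors preserve weak equivalences, induces an adjunction between the localizations, with the induced unit and counit.
\end{enumerate}
\end{thm}

We also use that an $\infty$-category with pushouts and $\kappa$-small sums has $\kappa$-small colimits, and that a functor out of it which preserves the former preserves the latter \cite[4.4.2.6, 4.4.2.7]{HTT}.

\begin{lem}\label{lem:loc}
Let $\M$ be a precofibration category.
\begin{enumerate}
\item A map of $\ho\M$ between cofibrant objects has the form $s^{-1}f$, with $s$ a trivial cofibration.
\item If $\M$ has a terminal object, then $\gamma$ preserves it.
\item If $\M$ is $\kappa$-summable, then $L\M$ has $\kappa$-small colimits and $\gamma$ preserves $\kappa$-small sums of cofibrant objects.
\end{enumerate}
\end{lem}

\begin{proof}
By Thm.~\ref{thm:cis}~(1) and Lemma~\ref{lem:brown}, a map as in (1) is a composite of maps of $\M_{cof}$ and inverses of trivial cofibrations. Axiom CF3 lets us move the inverses to the left.

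For (2), apply Thm.~\ref{thm:cis}~(4) to the adjunction between $\M$ and the terminal category.

For (3), let $I$ be a $\kappa$-small set. The sum $\M_{cof}^I\to\M_{cof}$ is left adjoint to the diagonal, and preserves weak equivalences. By parts (1), (3) and (4) of Thm.~\ref{thm:cis}, it induces a left adjoint of the diagonal $L\M\to(L\M)^I$. Pushouts exist by part (2).
\end{proof}

\chapter{Saturation}\label{ch:sat}

In a precofibration category $\W$ can be smaller than $\overline\W$. For finite complexes and simple homotopy equivalences, the difference is measured by the Whitehead group, in which addition is the sum under a fixed object. We show that countable sums make the difference disappear. This will allow us to recognize weak equivalences out of a telescope by computing in $L\M$.

\section{The swindle}

For ordinary categories the first lemma is contained in \cite[Lemma~7.2.1]{RB}. We give a proof that also covers $\infty$-categories.

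\begin{lem}[Cisinski]\label{lem:inv}
Let $f\colon A\to B$ be a map in $\overline\W$ between cofibrant objects of a precofibration category. There is a cofibration $g\colon B\cof C$ with $gf\in\W$.
\end{lem}

\begin{proof}
For cofibrant $X$, let $P(X)$ be the set of maps from $X$ to cofibrant objects, modulo the equivalence relation generated by $g\sim wg$ for weak equivalences $w$ of $\M_{cof}$. (If $\M$ is an $\infty$-category, homotopic maps are identified.) Precomposition makes $P$ a contravariant functor from $\M_{cof}$ to large sets.

Let $s\colon X\cof X'$ be trivial. For $g\colon X\to C$, denote by $s_*g$ the map $X'\to X'\sqcup_XC$. Since $C\to X'\sqcup_XC$ is a trivial cofibration, $s_*$ respects $\sim$ and $s^*s_*g\sim g$. If $g=hs$, then $(h,1)\colon X'\sqcup_XC\to C$ is a weak equivalence by CF2, so $s_*s^*h\sim h$. Thus $s^*$ is bijective.

By Lemma~\ref{lem:brown}, $P$ inverts all weak equivalences. It therefore factors through $L(\M_{cof})\simeq L\M$, and $f^*$ is bijective. Choose $g$ with $gf\sim1_A$. Then $gf\in\W$ by CF2, and CF4 allows us to replace $g$ by a cofibration.
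\end{proof}

\begin{lem}[Swindle]\label{lem:swindle}
Let $C\cof S$ and $C\cof E$ be cofibrations in a $\kappa$-summable precofibration category. If $C\to S\sqcup_CE$ is a weak equivalence, then so is $C\to E$.
\end{lem}

\begin{proof}
Work under $C$, and put $V=\bigvee_{n\ge0}(S\vee E)$. By Lemma~\ref{lem:slice}, $C\to V$ is a trivial cofibration. So is its pushout $E\to E\vee V$. Reindexing the summands gives an isomorphism $E\vee V\cong V$ under $C$. Hence the composite $C\to E\to E\vee V$ is a weak equivalence, and CF2 applies.
\end{proof}

\begin{thm}\label{thm:sat}
A $\kappa$-summable precofibration category has $\W=\overline\W$.
\end{thm}

\begin{proof}
Let $f\in\overline\W$. Applying CF4 twice, we may assume that $f$ is a cofibration $A\cof B$. Lemma~\ref{lem:inv} gives $g\colon B\cof C$ with $gf\in\W$. Then $g\in\overline\W$, and the lemma gives $h\colon C\cof E$ with $hg\in\W$.

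Form $Q=C\sqcup_BE$, with its maps $k\colon C\to Q$ and $l\colon E\to Q$. As a pushout of $hg$, the map $k$ is a trivial cofibration. We have
\[
k\circ gf=lh\circ gf ,
\]
and $gf\in\W$. Therefore $lh\in\W$.

Now put $S=C\sqcup_BC$, and regard it as an object under $C$ through the second inclusion, which is a cofibration. Then $S\sqcup_CE\cong Q$, and the structure map from $C$ is $lh$. By Lemma~\ref{lem:swindle}, $h\in\W$. Axiom CF2 gives $g\in\W$ and then $f\in\W$.
\end{proof}

\section{Telescopes}

Let $\M$ be $\kappa$-summable. Suppose given maps $a_n\colon A_n\to A_{n+1}$, $n\ge0$, between cofibrant objects. Suppose also given cylinders, that is, factorizations $A_n\sqcup A_n\cof C_n\we A_n$ of the codiagonals. No maps between the $C_n$ are required.

Put $S=\bigsqcup A_n$, and let $a\colon S\to S$ be the map given by the $a_n$. The \emph{telescope} $T$ is the pushout of
\[
S\xleftarrow{\ (1,a)\ }S\sqcup S\cof\bigsqcup C_n .
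\]

\begin{lem}[Telescope lemma]\label{lem:tel}
Suppose that $\M$ has a terminal object $1$, and that each $a_n$ factors through an object $Z_n$ such that $Z_n\to1$ is a weak equivalence. Then $T\to1$ is a weak equivalence.
\end{lem}

\begin{proof}
The functor $\gamma$ preserves the sums and the pushout that define $T$, and it inverts $\bigsqcup C_n\to S$. So $\gamma T$ is the coequalizer in $L\M$ of the identity and the shift of $\bigsqcup\gamma A_n$. In other words, it is the colimit of the sequence $\gamma A_n$.

In the sequence
\[
\gamma A_0\to\gamma Z_0\to\gamma A_1\to\gamma Z_1\to\cdots
\]
both the terms $\gamma A_n$ and the terms $\gamma Z_n$ are cofinal. The latter are terminal objects by Lemma~\ref{lem:loc}~(2). The maps between them are thus invertible, and their colimit is terminal. Hence $\gamma T$ is terminal, so $T\to1$ lies in $\overline\W$. It lies in $\W$ by Thm.~\ref{thm:sat}.
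\end{proof}

\chapter{Diagrams and homotopy colimits}\label{ch:diag}

In this chapter $\M$ is a $\kappa$-summable precofibration category. The letter $\D$ denotes a small category in which each object is the target of fewer than $\kappa$ maps. If $\M$ satisfies CF5, then $\D$ can be any small category.

To factor a map of diagrams, we factor it at each object separately and attach the result freely. We repeat this countably often and take a telescope. The telescope requires cylinders of diagrams, which are themselves factorizations. The argument is not circular because a cylinder of each stage can be built from a cylinder of the one before.

\section{Cellular maps}

Give $\M^\D$ the pointwise weak equivalences and cofibrations. All the axioms of a $\kappa$-summable precofibration category other than CF4 are clear, since the colimits they require can be formed pointwise. The product $\N=\M^{\Ob\D}$ satisfies CF4 as well.

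Let $U\colon\M^\D\to\N$ be the restriction. A cofibrant $A\in\N$ has a pointwise left Kan extension $FA\in\M^\D$, with
\[
(FA)_d=\bigsqcup_{d'\to d}A_{d'},\qquad \Map(FA,V)\simeq\Map(A,UV)
\]
for all $V\in\M^\D$. By CF5$_\kappa$ and Lemma~\ref{lem:brown}, the functor $F\colon\N_{cof}\to(\M^\D)_{cof}$ preserves cofibrations and weak equivalences.

\begin{defn}
The \emph{cellular maps} form the smallest class of maps between pointwise cofibrant diagrams that
\begin{enumerate}
\item contains the isomorphisms, and the maps $FA\to FB$ induced by $A\cof B$ in $\N$;
\item is stable under composition, $\kappa$-small sums, and pushout along maps to pointwise cofibrant diagrams.
\end{enumerate}
A diagram $X$ is \emph{cellular} if $0\to X$ is cellular. For a cellular map $X_0\to X$, a \emph{cellular cylinder of $X$ under $X_0$} is a factorization
\[
X\sqcup_{X_0}X\to C\we X
\]
of the codiagonal whose first map is cellular.
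\end{defn}

Cellular maps are pointwise cofibrations, since the pointwise cofibrations between pointwise cofibrant diagrams satisfy (1) and (2).

An object of the comma category $(U\downarrow\N)$ is a diagram $X$ together with a map $UX\to Z$. We write it $(X,Z)$, and we put $\iota V=(V,UV)$, with the identity map. Call $(X,Z)$ an \emph{attaching pair} if $X$ is pointwise cofibrant and $UX\to Z$ is a cofibration. For an attaching pair, define
\[
\Phi(X,Z)=X\sqcup_{FUX}FZ .
\]
The map $X\to\Phi(X,Z)$ is cellular, and for every diagram $V$ we have
\begin{equation}\label{eq:phi}
\Map(\Phi(X,Z),V)\simeq\Map((X,Z),\iota V).
\end{equation}
Thus $\Phi$ is a partial left adjoint of $\iota$. It takes a pushout square in $(U\downarrow\N)$ whose corners are attaching pairs to a pushout square. Also $\Phi\iota X\cong X$ for pointwise cofibrant $X$.

\begin{lem}[Extension of cylinders]\label{lem:cyl}
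Let $X_0\to X$ be cellular and let $(X,Z)$ be an attaching pair. If $X$ has a cellular cylinder under $X_0$, then so does $X'=\Phi(X,Z)$.
\end{lem}

\begin{proof}
Put $B=X\sqcup_{X_0}X$, and let $B\to C\we X$ be a cellular cylinder. The two pushouts of attaching pairs below are formed componentwise. They are pushouts in $(U\downarrow\N)$ because $U$ preserves pointwise colimits.

The pushout of two copies of $(X,Z)$ under $\iota X_0$ is $(B,Z_2)$, where $Z_2=Z\sqcup_{UX_0}Z$. This is an attaching pair, since $UB\to Z_2$ is a composite of two pushouts of $UX\cof Z$.

The pushout of $\iota C\leftarrow\iota B\to(B,Z_2)$ is the attaching pair $(C,Z_3)$, where $Z_3=UC\sqcup_{UB}Z_2$. The map $\iota C\to\iota X\to(X,Z)$ and the codiagonal $(B,Z_2)\to(X,Z)$ agree on $\iota B$, so they define a map $(C,Z_3)\to(X,Z)$. Use CF4 in $\N$ to factor its second component as $Z_3\cof Z_4\we Z$.

We have factored the codiagonal through attaching pairs:
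\[
(B,Z_2)\to(C,Z_3)\to(C,Z_4)\to(X,Z).
\]
Applying $\Phi$, we get a factorization of the codiagonal of $X'$:
\[
X'\sqcup_{X_0}X'\to\Phi(C,Z_3)\to\Phi(C,Z_4)\to X'.
\]
The first map is a pushout of $B\to C$, and the second is a pushout of $FZ_3\to FZ_4$. Both are cellular. The third map is
\[
C\sqcup_{FUC}FZ_4\longrightarrow X\sqcup_{FUX}FZ .
\]
At each object of $\D$ it is a map between pushouts as in CF3, induced by three weak equivalences. It lies in $\overline\W$ by Thm.~\ref{thm:cis}~(2), hence in $\W$ by Thm.~\ref{thm:sat}. So $\Phi(C,Z_4)$ is the required cylinder.
\end{proof}

\section{The pointwise structure}

\begin{thm}\label{thm:fact}
A map $X\to Y$ of $\M^\D$ with $X$ pointwise cofibrant factors as a cellular map followed by a pointwise weak equivalence. In particular, $\M^\D$ is a $\kappa$-summable precofibration category for the pointwise structure.
\end{thm}

\begin{proof}
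We construct cellular maps $X=X_0\to X_1\to\cdots$ over $Y$. Given $X_n\to Y$, use CF4 in $\N$ to choose a factorization
\[
UX_n\cof Z_n\we UY .
\]
Put $X_{n+1}=\Phi(X_n,Z_n)$. By \eqref{eq:phi}, the map $(X_n,Z_n)\to\iota Y$ defines a map $X_{n+1}\to Y$ under $X_n$, together with a factorization
\[
\iota X_n\to(X_n,Z_n)\to\iota X_{n+1}\to\iota Y .
\]
Taking second components, we see that
\begin{equation}\label{eq:through}
UX_n\to UX_{n+1}\ \text{ factors through }Z_n\text{ in }\N(UX,UY).
\end{equation}

The diagram $X_0$ is its own cellular cylinder under $X$. By Lemma~\ref{lem:cyl} and induction, each $X_n$ has a cellular cylinder $C_n$ under $X$. We place $C_n$ over $Y$ by means of $C_n\to X_n\to Y$.

Work in the category of diagrams under $X$ and over $Y$. Let $S=\bigvee X_n$, let $a\colon S\to S$ be the shift, and let $T$ be the pushout of
\[
S\xleftarrow{\ (1,a)\ }S\vee S\longrightarrow\bigvee C_n .
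\]
By the description of sums in the proof of Lemma~\ref{lem:slice}, these sums exist and are formed pointwise, and the maps $X\to S$ and $S\vee S\to\bigvee C_n$ are pushouts of sums of cellular maps. Hence $T$ exists and $X\to S\to T$ is cellular.

Fix $d\in\D$. Then $T_d$ is the telescope of the sequence $(X_n)_d$, with cylinders $(C_n)_d$, in the $\kappa$-summable category $\M(X_d,Y_d)$. The terminal object of that category is $Y_d$, and $(Z_n)_d\to Y_d$ is a weak equivalence. By \eqref{eq:through} and Lemma~\ref{lem:tel}, the map $T_d\to Y_d$ is a weak equivalence. Thus $X\to T\to Y$ is the desired factorization.
\end{proof}

\section{Realizing coherent diagrams}

Composition with $\gamma$ induces a functor
\[
\Psi\colon L(\M^\D)\longrightarrow\Fun(\D,L\M),
\]
compatible with functors and natural transformations in the variable $\D$. When $\M$ satisfies CF5, Thm.~\ref{thm:fact} makes Cisinski's theorem \cite[Thm.~7.9.8]{Ci19} applicable to $\Psi$. To cover all $\kappa$ we argue directly, from the following form of the monadicity theorem \cite[Cor.~4.7.3.16]{HA}.

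\begin{thm}[Lurie]\label{thm:bb}
Consider functors of $\infty$-categories $\Psi\colon\mathcal A\to\mathcal A'$ and $G'\colon\mathcal A'\to\mathcal B$, and put $G=G'\Psi$. Assume that
\begin{enumerate}
\item $\mathcal A$ and $\mathcal A'$ have colimits of simplicial objects, and $G$ and $G'$ preserve them;
\item $G$ and $G'$ are conservative;
\item $G$ and $G'$ have left adjoints $H$ and $H'$, and the canonical map $H'\to\Psi H$ is invertible.
\end{enumerate}
Then $\Psi$ is an equivalence.
\end{thm}

\begin{thm}\label{thm:rect}
The functor $\Psi\colon L(\M^\D)\to\Fun(\D,L\M)$ is an equivalence.
\end{thm}

\begin{proof}
Let $G'$ be the restriction to $\mathcal B=(L\M)^{\Ob\D}\simeq L\N$. Then $G$ is induced by $U$. By Thm.~\ref{thm:fact}, the results of Chap.~\ref{ch:ax} apply to $\M^\D$. We check the three hypotheses.

(i) \emph{Colimits.} By Lemma~\ref{lem:loc}~(3), both $L(\M^\D)$ and $\Fun(\D,L\M)$ have countable colimits, and these include colimits of simplicial objects. The functor $G'$ preserves them. For $G$, it suffices to consider countable sums and pushouts.

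Every object of $L(\M^\D)$ is isomorphic to a cofibrant diagram, and $U$ and $\gamma$ preserve countable sums of these. By Lemma~\ref{lem:loc}~(1) and CF4, every span in $L(\M^\D)$ is isomorphic to the image of a span $C\leftarrow A\cof B$ of cofibrant diagrams. The functors $U$ and $\gamma$ preserve the pushout of such a span.

(ii) \emph{Conservation.} A natural transformation is invertible if its components are, so $G'$ is conservative. By Lemma~\ref{lem:loc}~(1), a map of $L(\M^\D)$ is isomorphic to the image of a map $f$ of $\M^\D$. If $G$ inverts it, then each $f_d$ lies in $\overline\W=\W$, so $f$ is a weak equivalence.

(iii) \emph{Adjoints.} The adjoint functors $F$ and $U$ between $\N_{cof}$ and $(\M^\D)_{cof}$ preserve weak equivalences. So $F$ induces a left adjoint $H$ of $G$. The left adjoint $H'$ of $G'$ is given by the same sum formula as $F$, now in $L\M$. For cofibrant $A\in\N$, the map $H'\gamma A\to\Psi H\gamma A$ has components
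\[
\bigsqcup_{d'\to d}\gamma A_{d'}\longrightarrow\gamma\Big(\bigsqcup_{d'\to d}A_{d'}\Big).
\]
These are invertible by Lemma~\ref{lem:loc}~(3).
\end{proof}

\section{Homotopy colimits}

Let $u\colon\D_1\to\D_2$ be a functor of $\kappa$-small categories. Since $L\M$ has $\kappa$-small colimits, it admits pointwise left Kan extensions along $u$ \cite[Sec.~4.3.3]{HTT}. By Thm.~\ref{thm:rect}, they define a left adjoint
\[
u_!\colon L(\M^{\D_1})\to L(\M^{\D_2})
\]
of the restriction $u^*$. We now compare it with the partial left adjoint $\colim^u$ of $u^*\colon\M^{\D_2}\to\M^{\D_1}$. Whenever $\colim^uX$ exists, the unit $X\to u^*\colim^uX$ gives a natural map
\[
\epsilon_X\colon u_!\gamma X\longrightarrow\gamma\colim^uX .
\]

\begin{thm}\label{thm:hocolim}
\mbox{}
\begin{enumerate}
\item If $X\in\M^{\D_1}$ is cellular, then $\colim^uX$ exists and is pointwise cofibrant, and $\epsilon_X$ is invertible.
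\item If $\M$ is an ordinary category, then $(u_!,\epsilon)$ is the left derived functor $\mathbf L\colim^u$ of \cite[Def.~9.6.1]{RB}. That is, let $\Lambda\colon\ho(\M^{\D_1})\to\ho(\M^{\D_2})$ be a functor, and let $\lambda\colon\Lambda\gamma\to\gamma\colim^u$ be natural on the domain of $\colim^u$. Then there is a unique natural map $\delta\colon\Lambda\to u_!$ with $\epsilon\circ\delta\gamma=\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Call a pointwise cofibrant diagram \emph{good} if it satisfies the conclusion of (1). Call a map $i$ between good diagrams a \emph{good cofibration} if $i$ and $\colim^ui$ are pointwise cofibrations.

The functors $\colim^u$ and $u_!$ commute with colimits, and $\gamma$ preserves the colimits in CF3 and CF5$_\kappa$. It follows that good diagrams and good cofibrations are stable under $\kappa$-small sums. It also follows that the pushout of a good cofibration along a map to a good diagram is a good cofibration.

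For cofibrant $A\in\M^{\Ob\D_1}$, the diagram $\colim^uFA$ exists, and its value at $d_2$ is $\bigsqcup_{ud_1\to d_2}A_{d_1}$. As $\gamma$ preserves these sums, the units exhibit $\gamma FA$ and $\gamma\colim^uFA$ as the left Kan extensions of $\gamma A$ to $\D_1$ and to $\D_2$. So $\epsilon_{FA}$ is invertible, and $F$ takes cofibrations to good cofibrations.

Consider the pointwise cofibrations $A\cof B$ of diagrams whose pushout along every map to a good diagram is a good cofibration. By the above, this class contains the generating cellular maps. It is stable under composition and pushout. It is also stable under $\kappa$-small sums. Indeed, given $\bigsqcup A_k\to X$ with $X$ good, the pushout of $\bigsqcup A_k\to\bigsqcup B_k$ is also the pushout of the good cofibration
\[
\bigsqcup_k X\longrightarrow\bigsqcup_k\,(X\sqcup_{A_k}B_k)
\]
along the fold map. The class therefore contains all cellular maps. Since $0$ is good, (1) follows.

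For (2), put $\theta=\epsilon^{-1}\lambda$. This is natural on the full subcategory of cellular diagrams. By Thm.~\ref{thm:fact}, each diagram $Y$ admits a weak equivalence $p\colon Q\to Y$ with $Q$ cellular. We are forced to put
\[
\delta_Y=u_!(p)\circ\theta_Q\circ\Lambda(p)^{-1}.
\]
Let $g\colon Y\to Y'$ be a map, and let $p'\colon Q'\to Y'$ be a weak equivalence with $Q'$ cellular. Factor $(gp,p')\colon Q\sqcup Q'\to Y'$ as a cellular map to a diagram $Q''$, followed by a weak equivalence. Then $Q''$ is cellular, and naturality of $\theta$ along $Q\to Q''\leftarrow Q'$ gives $u_!(g)\,\delta_Y=\delta_{Y'}\,\Lambda(g)$. So $\delta$ is well defined and natural. When $\colim^uY$ exists, naturality of $\epsilon$ and $\lambda$ along $p$ gives $\epsilon_Y\delta_Y=\lambda_Y$.
\end{proof}

\chapter{Derivators}\label{ch:der}

We can now prove the conjecture. We then give examples to which it applies, and show that both parts of CF5 are needed.

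\section{Derivability}\label{sec:der}

Put $\mathbb D(\D)=\ho(\M^\D)$. This is a $2$-functor, contravariant in functors $u$. It is a \emph{left Heller derivator} if it satisfies the first four of the following axioms, and a \emph{strong} one if it satisfies all five \cite[Sec.~10.2]{RB}. In these cases $\M$ is called left Heller derivable and strongly left Heller derivable, respectively.

\begin{description}
\item[Der1] $\mathbb D$ takes small disjoint sums of categories to products, up to equivalence.
\item[Der2] The evaluations at the objects of $\D$ jointly detect the isomorphisms of $\mathbb D(\D)$.
\item[Der3] For $u\colon\D_1\to\D_2$, the functor $u^*$ has a left adjoint $u_!$.
\item[Der4] For $d\in\D_2$, the canonical map $p_!i^*X\to(u_!X)_d$ is invertible. Here $i$ and $p$ are the projections of $(u\downarrow d)$ to $\D_1$ and to the terminal category.
\item[Der5] For $\D_1$ finite and free, $\mathbb D(\D_1\times\D_2)\to\mathbb D(\D_2)^{\D_1}$ is full and essentially surjective.
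\end{description}

Right Heller derivators are defined dually.

\begin{thm}\label{thm:kappa}
If $\M$ is a $\kappa$-summable precofibration category, then Der1--Der5 hold for $\kappa$-small categories. Axiom Der5 holds for every $\kappa$-small free category $\D_1$.
\end{thm}

\begin{proof}
Write $h$ for the homotopy category of an $\infty$-category. By Thm.~\ref{thm:rect}, we may replace $\mathbb D(\D)$ by $h\Fun(\D,L\M)$. This is valid for $\kappa$-small categories and for small disjoint sums of them.

Axiom Der1 holds because $h$ preserves products. Axiom Der2 holds because natural transformations with invertible components are invertible. Axioms Der3 and Der4 express the existence of pointwise left Kan extensions in $L\M$.

For Der5, put $\mathcal Q=\Fun(\D_2,L\M)$, and let $\D_1$ be free on a graph $\Gamma$. The inclusion of $\Gamma$ in the nerve of $\D_1$ is a categorical equivalence. So we must consider the functor $h\Fun(\Gamma,\mathcal Q)\to(h\mathcal Q)^{\D_1}$. To lift an object, choose a representing map for each arrow of $\Gamma$. To lift a map, choose a representing map for each vertex, and then a commutative square in $\mathcal Q$ for each arrow.
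\end{proof}

Taking $\kappa$ to be the cardinality of the universe, and passing to opposite categories for the second part, we obtain the strong conjecture of \cite[Sec.~10.4]{RB} and its dual.

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item A precofibration category satisfying CF5 is strongly left Heller derivable.
\item A prefibration category satisfying F5 is strongly right Heller derivable.
\item If $(\M,\W)$ carries structures of both kinds, then $\mathbb D$ is a strong two-sided Heller derivator. \qed
\end{enumerate}
\end{thm}

\section{Examples}

A Frobenius category is an exact category with enough injectives and enough projectives, in which the two classes coincide. Its derivator on finite direct categories is treated in \cite{Ci10} and \cite{GSS}. By the next result, the existence of sums is enough for $\mathbb D$ to be a strong left Heller derivator on all small categories.

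\begin{prop}
A Frobenius category with small sums satisfies CF1--CF5, with inflations as cofibrations and stable isomorphisms as weak equivalences.
\end{prop}

\begin{proof}
An inflation is a stable isomorphism exactly when its cokernel is projective, and CF1--CF3 follow. For CF4, choose an inflation $A\to I$ with $I$ injective, and factor $A\to B$ through $B\oplus I$.

Let $f_k\colon A_k\to B_k$ be inflations, and choose an inflation $\bigoplus A_k\to I$ with $I$ injective. It factors through $\bigoplus f_k$, because each of its components extends along $f_k$. The map $\bigoplus f_k$ has a cokernel, so it is an inflation by Quillen's obscure axiom \cite[Prop.~2.16]{Bu}. This proves CF5~(1). Sums of projectives are projective, which proves CF5~(2).
\end{proof}

The next example shows that CF6 does not follow from the other axioms. Call a simplicial set \emph{noetherian} if it has no infinite sequence of nondegenerate simplices, each a proper iterated face of the next.

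\begin{prop}
Noetherian simplicial sets satisfy CF1--CF5, with the weak homotopy equivalences and the monomorphisms. With these weak equivalences, they satisfy CF1--CF6 for no class of cofibrations consisting of monomorphisms.
\end{prop}

\begin{proof}
Noetherian simplicial sets are stable under sums. They are stable under pushouts $C\sqcup_AB$ along monomorphisms $A\to B$, because an ascending sequence either stays in $C$ or eventually lies in $B\setminus A$. They are stable under $-\times\Delta^1$, because a nondegenerate $n$-simplex of $K\times\Delta^1$ lies over a nondegenerate simplex of $K$ of dimension at least $n-1$. So mapping cylinders are available, and the first claim follows.

Suppose that some class of monomorphisms satisfies CF1--CF6. Let $C$ be cofibrant, with a nondegenerate $k$-simplex $\sigma$, $k\ge1$. Choose a cofibrant replacement $q\colon A\to\partial\Delta^{k+1}$ and a cofibration $A\cof B$ with $B$ weakly contractible.

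The boundary map $H_{k+1}(B,A)\to H_k(A)$ is onto. Hence there is a normalized chain, made of $(k+1)$-simplices outside $A$, whose boundary lies in $A$ and is sent by $q$ to the fundamental cycle. One of these simplices, say $\rho$, has a face in $A$ that $q$ sends to the $0$th face of $\Delta^{k+1}$. Push out $A\cof B$ along
\[
A\xrightarrow{\,q\,}\partial\Delta^{k+1}\xrightarrow{\,s^0\,}\Delta^k\xrightarrow{\,\sigma\,}C .
\]
We get a cofibration $C\cof C'$ in which $\sigma$ is a face of the nondegenerate $(k+1)$-simplex $\rho$.

Start with a cofibrant replacement of a circle and iterate. By CF6, every term of the resulting sequence embeds in its colimit. That colimit is then not noetherian, a contradiction.
\end{proof}

\section{The two parts of CF5}

\begin{thm}\label{thm:sharp}
There are ordinary precofibration categories $\M_1$ and $\M_2$, with small sums and with all objects cofibrant, such that
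\begin{enumerate}
\item in $\M_1$ the cofibrations are stable under small sums;
\item in $\M_2$ the weak equivalences are stable under small sums, and $L\M_2$ is cocomplete;
\item neither is left Heller derivable.
\end{enumerate}
\end{thm}

\begin{proof}
(i) \emph{The category $\M_1$.} Take the poset of subsets of $\mathbb N$. All maps are cofibrations, and $A\subset B$ is a weak equivalence if $B\setminus A$ is finite. Axioms CF1--CF4 and CF5~(1) are immediate. By Lemma~\ref{lem:loc}~(1), $\ho\M_1$ is the preorder of inclusion up to finite sets.

Partition $\mathbb N$ into infinitely many infinite sets $A_n$. If $B$ is an upper bound for them in $\ho\M_1$, removing one element from each $B\cap A_n$ gives a strictly smaller upper bound. So the $A_n$ have no sum in $\ho\M_1$, whereas Der1 and Der3 would provide one.

(ii) \emph{Thin graphs.} A \emph{labelled graph} is a simplicial set of dimension at most $1$ with a label, an arbitrary small set, on each nondegenerate edge. A map must either collapse an edge or preserve its label. Sums, and pushouts along injections, are formed as for simplicial sets. Paths are unoriented and have no repeated vertices.

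For a finite set $\Lambda$ of labels, let $\Gamma_\Lambda\subset\Gamma$ consist of all vertices and of the edges with labels in $\Lambda$. Call $\Gamma$ \emph{thin} if, for every finite $\Lambda$, each component of $\Gamma_\Lambda$ has a bound on the lengths of its paths. Sums of thin graphs are thin.

Call an injection of thin graphs \emph{admissible} if its pushout along every map to a thin graph has thin target. Admissible injections are stable under composition and under these pushouts, and include the inclusions of summands.

Adjoining to a thin graph a set of edges with pairwise distinct labels, and no vertices, also gives an admissible injection. Indeed, in any pushout only finitely many of the new edges have labels in $\Lambda$. They join finitely many old components, and they cut each path into a bounded number of old paths.

(iii) \emph{The category $\M_2$.} An object $(\Gamma,K)$ is a map $\Gamma\to K$ from a thin graph to a simplicial set that is bijective on $\pi_0$. Maps are commutative squares. A map is a weak equivalence if it is a weak homotopy equivalence on $K$. It is a cofibration if it is admissible on $\Gamma$ and injective on $K$.

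Since $\pi_0$ preserves colimits, sums and pushouts of cofibrations are formed componentwise. Thus CF1--CF3 hold, all objects are cofibrant, and sums preserve weak equivalences.

To factor $f\colon(\Gamma,K)\to(\Gamma',K')$, let $K''$ be the mapping cylinder of $K\to K'$. Let $\Gamma''$ be obtained from $\Gamma\sqcup\Gamma'$ by adjoining an edge from $v$ to $f(v)$ for each vertex $v$ of $\Gamma$, with pairwise distinct labels. Map these edges to the corresponding edges of $K''$, and collapse them in $\Gamma'$. Then
\[
(\Gamma,K)\cof(\Gamma'',K'')\we(\Gamma',K')
\]
proves CF4. The proof of Lemma~\ref{lem:loc}~(3) uses only that sums of cofibrant objects are cofibrant and preserve weak equivalences. So $L\M_2$ is cocomplete.

(iv) \emph{Fixed vertices.} Let $G=\mathbb Z^2$, with basis $e_1,e_2$, act on an object $(\Gamma,K)$ with $K$ connected. We claim that some vertex of $K$ is fixed by a subgroup of rank $2$.

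The graph $\Gamma$ is connected. Choose a vertex $v$ and paths from $v$ to $e_1v$ and to $e_2v$, and let $\Lambda$ be the set of their labels. The component of $v$ in $\Gamma_\Lambda$ is invariant under $G$, and it contains a path $P$ of maximal length. Two paths of maximal length in a connected graph always meet, so $gP$ meets $P$ for every $g\in G$. Hence $G$ is a finite union of cosets of stabilizers of vertices of $P$. Finitely many lines do not cover $\mathbb Z^2$, so one of these stabilizers has rank $2$. The image in $K$ of that vertex proves the claim.

(v) \emph{Failure of derivability.} Regard sets as objects of $\M_2$ with $\Gamma=K$ discrete. Let $X$ be the span of $G$-sets
\[
G\longleftarrow G\times\{1,2\}\times\{0,1\}\longrightarrow G\times\{1,2\},
\]
whose maps send $(g,i,t)$ to $g+te_i$ and to $(g,i)$. Its homotopy pushout in simplicial $G$-sets is the square grid $R$, a connected graph on which $G$ acts freely.

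Suppose that $\M_2$ is left Heller derivable. Let $\mathcal S$ be the indexing category of spans, view $G$ as a category with one object, and let $u\colon\mathcal S\times G\to G$ be the projection. Then $u_!X$ is an object $(\Gamma,K)$ of $\M_2$ with an action of $G$. The comma category in Der4 is equivalent to $\mathcal S$. So, after forgetting the action, the unit $X\to u^*u_!X$ exhibits $(\Gamma,K)$ as the homotopy pushout of $X$.

In any precofibration category a homotopy pushout is computed as the pushout of a weakly equivalent span of cofibrations \cite{Ci10}. The functor $(\Gamma,K)\mapsto K$ therefore preserves homotopy pushouts. It follows that the unit induces an isomorphism $R\to K$ in the homotopy category of $G$-diagrams of simplicial sets.

In particular $K$ is connected. By (iv), a subgroup $H\cong\mathbb Z^2$ fixes a vertex of $K$. The projection from the homotopy orbits $K_{hH}$ to $BH$ then has a section, so $H$ embeds in $\pi_1(K_{hH})$. But $K_{hH}\simeq R/H$ is a graph, whose fundamental group is free. This is a contradiction.
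\end{proof}

\section{The zig-zag axiom}

The weak conjecture of \cite{RB} is a special case of Thm.~\ref{thm:main}. We close by showing that its extra hypothesis CF6$'$ always holds, so that the two conjectures concern the same categories.

\begin{prop}
Let $\M$ be $\kappa$-summable, and let
\[
A_0\leftarrow B_0\to A_1\leftarrow B_1\to A_2\leftarrow\cdots
\]
be a zig-zag of weak equivalences. Suppose that the $B_n$ are cofibrant, and that $B_0\to A_0$ and all maps $B_n\sqcup B_{n+1}\to A_{n+1}$ are cofibrations. Then the zig-zag has a colimit, and the map from $A_0$ to the colimit is a weak equivalence.
\end{prop}

\begin{proof}
After regrouping summands, the sum of the given cofibrations is a cofibration $\bigsqcup(B_n\sqcup B_n)\cof\bigsqcup A_n$. The colimit is its pushout along the sum of the codiagonals. The same formula computes colimits of zig-zags in $L\M$, so $\gamma$ preserves this colimit. In $L\M$ the zig-zag is a diagram of isomorphisms with contractible indexing category. The map from $A_0$ to the colimit therefore lies in $\overline\W$, which equals $\W$ by Thm.~\ref{thm:sat}.
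\end{proof}

\backmatter
\end{document}
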